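\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ld}{\underline{d}}
\newcommand{\ud}{\overline{d}}

\begin{document}
\title[Multifractal analysis at phase transitions]{Multifractal analysis of overlapping self-similar measures at phase transitions and at the left endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every self-similar measure on the line of dimension less than $1$ obeys the multifractal formalism at all the exponents associated with $q\ge1$. This includes the left endpoint of the spectrum and the intervals created by phase transitions, and it requires no separation or arithmetic condition. An example shows that such phase transitions do occur. In $\R^d$, for every self-similar measure, we obtain the formalism at the left endpoint and at both ends of each of these intervals, together with a variational principle for the $L^q$-spectrum.
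\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Our subject is the multifractal formalism for self-similar measures whose pieces overlap in an arbitrary way. For these measures, the formalism is known at the exponents which are derivatives of the $L^q$-spectrum at some $q\ge1$ \cite{F07}. Two kinds of exponents associated with $q\ge 1$ escape this result: the left endpoint of the spectrum, and the exponents lying in the jumps of the derivative, that is, in first order phase transitions. They have been reached under separation conditions \cite{FL,F12,BF}.

We remove these conditions for all self-similar measures on the line of dimension less than $1$. We follow the idea by which Barral and Jin \cite{BJ} reach the endpoints of the spectrum of complex cascades: when no single tilting of the weights gives the desired exponent, let the tilting change with the generation, at a carefully chosen speed. We first recall the formalism and what is known about it.

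\medskip

Let $\A=\{1,\dots,\ell\}$, let $(S_i)_{i\in\A}$ be similarities of $\R^d$ with ratios $r_i\in(0,1)$, and let $(p_i)_{i\in\A}$ be a positive probability vector. The associated self-similar measure is the probability measure $\mu$ such that $\mu=\sum_ip_i\,\mu\circ S_i^{-1}$. We assume that its support $K$ is not a singleton.

For a finite measure $\nu$, denote by $\ld(\nu,x)$ and $\ud(\nu,x)$ the lower and upper limits of $\log\nu(B(x,r))/\log r$ as $r\to0$. The singularity spectrum of $\mu$ is the Hausdorff dimension of
$$
E(\alpha)=\{x\in K:\ \ld(\mu,x)=\ud(\mu,x)=\alpha\},
$$
as a function of $\alpha$. The $L^q$-spectrum of $\mu$ is the concave function
$$
\tau(q)=\liminf_{r\to0}\frac{\log\sup\sum_j\mu(B_j)^q}{\log r},\qquad q\in\R,
$$
where $(B_j)$ runs over the packings by closed balls of radius $r$ centered in $K$. One says that the {\it multifractal formalism holds at} $\alpha$ if $E(\alpha)\ne\emptyset$ and
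$$
\dim_HE(\alpha)=\tau^*(\alpha):=\inf_{q\in\R}\big(q\alpha-\tau(q)\big).
$$
We have $\tau'(1+)=\dim_H\mu$ \cite[Theorem 5.1 and Remark 5.2]{SS}. So the exponents associated with $q\ge1$ form the interval
$$
[\alpha_\infty,\dim_H\mu],\qquad\text{where }\alpha_\infty=\lim_{q\to\infty}\tau(q)/q .
$$
The set $E(\alpha)$ is empty for $\alpha<\alpha_\infty$.

Let $T(q)$ be the solution of $\sum_ip_i^qr_i^{-T(q)}=1$. Under the open set condition, $\tau=T$ and the formalism holds (see \cite{CM} and the account in \cite{BF}). For a word $u=u_1\cdots u_k$ write $S_u=S_{u_1}\circ\cdots\circ S_{u_k}$. The system has {\it exact overlaps} if $S_u=S_v$ for two distinct words. On the line, it is {\it exponentially separated} if there is $c>0$ such that, for infinitely many $k$, distinct words $u,v$ of length $k$ with the same linear part satisfy $|S_u(0)-S_v(0)|\ge c^k$. The {\it asymptotically weak separation condition} asks that a ball of radius $r$ meet $S_u(K)$ for at most $r^{-o(1)}$ distinct maps $S_u$ of ratio comparable to $r$. The following results are the closest to ours.

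\medskip

\noindent{\bf Theorem A} (Feng \cite{F07,F12}). {\it The formalism holds at $\tau'(q)$ whenever $q\ge1$ and this derivative exists. Under the asymptotically weak separation condition it holds over $[\alpha_\infty,\tau'(0+)]$.}

\medskip

\noindent{\bf Theorem B.} {\it Let $d=1$.
\begin{enumerate}
\item {\rm(Shmerkin \cite[Theorem 6.6]{Sh})} Under exponential separation, $\tau(q)=\min\{q-1,T(q)\}$ for all $q\ge1$.
\item {\rm(OpenAI \cite{OA}; Kittle and Kogler \cite{KK})} If there are no exact overlaps, then $\dim_H\mu=\min\{1,T'(1)\}$.
\item {\rm(Barral and Feng \cite{BF})} If the formula in (2) holds for every positive probability vector, then $\tau$ is differentiable on $(0,1]$ and the formalism holds over $[\tau'(1),\tau'(0+)]$.
\end{enumerate}}

\medskip

When $d=1$, H\"older's inequality gives $\tau(q)\le q-1$ for $q\ge1$, and we set
$$
q_0=\sup\{q\ge1:\ \tau(q)=q-1\}.
$$
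By concavity, $\tau(q)=q-1$ for $1\le q<q_0$. In particular $q_0=1$ as soon as $\dim_H\mu<1$. If $1<q_0<\infty$, we call the open interval $(\tau'(q_0+),1)$ the {\it saturation interval}. In the other cases the saturation interval is empty by convention. Here is our main result.

\begin{theorem}\label{line}{\bf (Measures on the line)}
Let $\mu$ be any self-similar measure on $\R$. The multifractal formalism holds at every $\alpha\in[\alpha_\infty,\dim_H\mu]$ outside the saturation interval. In particular, if $\dim_H\mu<1$, it holds at every $\alpha\in[\alpha_\infty,\dim_H\mu]$.
\end{theorem}

The second result is valid in every dimension. Let $\pi:\A^{\mathbb N}\to K$ be the coding map. For a shift invariant probability measure $\xi$ on $\A^{\mathbb N}$ with entropy $h(\xi)$, write $\pi\xi=\xi\circ\pi^{-1}$ and
$$
\chi(\xi)=-\int\log r_{\omega_1}\,{\rm d}\xi(\omega),\qquad
c(\xi)=\frac{-h(\xi)-\int\log p_{\omega_1}\,{\rm d}\xi(\omega)}{\chi(\xi)} .
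$$
If $\xi$ is ergodic, then $\ld(\pi\xi,x)=\ud(\pi\xi,x)=\dim_H\pi\xi$ for $\pi\xi$-almost every $x$, by a theorem of Feng and Hu \cite{FH}. This applies to $\mu$ itself.

\begin{theorem}\label{erg}{\bf (Extreme exponents)}
Let $\mu$ be any self-similar measure on $\R^d$. Suppose that $\alpha=\alpha_\infty$, or that $\alpha\in\{\tau'(q-),\tau'(q+)\}$ for some $q>1$. There is an ergodic measure $\xi$ such that $\pi\xi(E(\alpha))=1$ and $\dim_H\pi\xi=\tau^*(\alpha)$, and the formalism holds at $\alpha$. Moreover,
\begin{equation}\label{vp}
\tau(q)=\min_{\xi\text{ ergodic}}\big\{(q-1)\dim_H\pi\xi+q\,c(\xi)\big\}\qquad\text{for all }q>1.
\end{equation}
\end{theorem}

For systems of finite type, $\tau$ is differentiable on $(0,\infty)$ \cite{F03}. Under exponential separation, Theorem B(1) leaves $q_0$ as the only possible phase transition in $(1,\infty)$. One may therefore wonder whether the phase transitions covered by Theorem~\ref{line} exist. The first example below shows that they do. The second one concerns the saturation interval, which is left undecided in \cite{BF} under exponential separation.

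\begin{theorem}\label{ex}{\bf (Two phase transitions)}
\begin{enumerate}
\item Let $S_1(x)=2x/13$, $S_2(x)=3x/13$ and $S_3(x)=6x/13+1$, so that $\dim_HK<1$. There are a positive probability vector and $a>0$ such that $\tau(q)=aq$ for $q\ge6$ and $\tau'(6-)>a$. Consequently, $\dim_HE(\alpha)=6(\alpha-a)$ for all $\alpha\in[a,\tau'(6-)]$.
\item Give the four maps $x\mapsto(x+i+tj)/3$, $i,j\in\{0,1\}$, the weights $\frac47,\frac17,\frac17,\frac17$. For a suitable $t\in(0,1)$, the system is exponentially separated, the saturation interval is not empty, and the formalism holds throughout this interval.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $d=1$. If there are no exact overlaps and $T'(1)<1$, the formalism holds over the whole increasing part $[\alpha_\infty,\tau'(0+)]$ of the spectrum.
\end{corollary}

\begin{remark}
The measure used for Theorem~\ref{line} is an infinite product whose factors vary with the generation, like the measure built from a sequence $q_k\to\infty$ in \cite{BJ}. For overlapping systems, concatenations of this kind appear in \cite{FL,F12}. There, separation ensures that a heavy ball owes its mass to a single map, so that masses multiply under concatenation.

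Without separation, we only know that the mass comes from maps which are super-exponentially close to each other. This phenomenon was discovered by Hochman \cite{H} for entropy and by Shmerkin \cite{Sh} for $L^q$ norms. Propositions~\ref{fam}(2) and~\ref{flat} below are versions of Shmerkin's results, which we derive from his inverse theorem in the form we need. The new point is that this closeness is enough, provided the lengths of the factors grow almost geometrically. Each factor is then short compared with the sum of the previous ones, and yet it has become negligible by the time its maps can be told apart.
\end{remark}

\begin{remark}
Our results have two limits. When $d\ge2$ they say nothing about the interior of the jumps of $\tau'$. When $d=1$ we do not determine the spectrum on the saturation interval in general. Theorem~\ref{ex}(2) depends on the arithmetic of $t$, and it is not evidence that the formalism always holds there.
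\end{remark}

The remaining notation is collected here.

\medskip

\noindent{\bf Definitions.}

\medskip

\noindent{\it Moment sums.} Logarithms are in base $2$. Conjugating by a similarity, we assume that $0\in K$ and ${\rm diam}\,K=1/2$, and that $K\subset[0,1/2]$ if $d=1$. Let $\D_n$ be the set of half-open dyadic cubes of side $2^{-n}$, and $Z_n(\nu,q)=\sum_{I\in\D_n}\nu(I)^q$ for $q>0$. By \cite{PS},
\begin{equation}\label{Z}
Z_n(\mu,q)=2^{-n\tau(q)+o(n)}\qquad(q>0).
\end{equation}
If sets $U_j$ have diameter $O(2^{-n})$ and each cube of $\D_n$ meets at most $M$ of them, then
\begin{equation}\label{cover}
\sum_j\nu(U_j)^q=O\big(MZ_n(\nu,q)\big).
\end{equation}
Error terms may depend on the system and on fixed parameters such as $q$. They are uniform in words and points.

\medskip

\noindent{\it Words.} For a word $u$, let $r_u$ and $p_u$ be the products of the ratios and of the weights of its letters. Put $K_u=S_u(K)$ and $x_u=S_u(0)\in K_u$. For a set $C$ of words, $p(C)=\sum_{u\in C}p_u$. Fix $\gamma>0$ such that $p_u\ge r_u^\gamma$ for all $u$. The prefix of length $k$ of $\omega\in\A^{\mathbb N}$ is $\omega|_k$, and $[u]$ is the cylinder defined by $u$.

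The {\it type} of a word lists the number of occurrences of each letter, and $u\sim v$ means that $u$ and $v$ have the same type. In this case they have the same length and ratio. If $d=1$, then $S_u$ and $S_v$ also have the same linear part.

\medskip

\noindent{\it Cells and families.} For $n\ge1$, let $\Lambda_n$ be the set of words $u$ such that $r_u\le2^{-n}$, while no proper prefix of $u$ has this property. Then $\mu=\sum_{u\in\Lambda_n}p_u\,\mu\circ S_u^{-1}$. These words have ratio comparable to $2^{-n}$ and length $O(n)$, so they have $O(n^\ell)$ types.

Two words $u,v\in\Lambda_n$ belong to the same {\it $n$-cell} if $u\sim v$ and the points $x_u/r_u$ and $x_v/r_v$ lie in the same cube of $\D_0$. For an $n$-cell $C$, the set $K_C=\bigcup_{u\in C}K_u$ has diameter $O(2^{-n})$. A ball of radius $O(2^{-n})$ meets $K_C$ for $O(1)$ cells of each type.

An {\it $n$-family} is a non-empty collection $\F$ of non-empty subsets of pairwise distinct $n$-cells, all of the same type. Its {\it width} is $\max\{|x_u-x_v|:u,v\in C,\ C\in\F\}$. A sequence $(\F_n)$ of $n$-families {\it has exponents} $(\alpha,f)$ if
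$$
\#\F_n\ge2^{nf-o(n)}\quad\text{and}\quad\min_{C\in\F_n}p(C)\ge2^{-n\alpha-o(n)}.
$$
It is {\it tight} if the width of $\F_n$ is at most $2^{-nL_n}$, with $L_n\to\infty$. Such sequences need only be defined for large $n$.

\section{Proofs of Theorems \ref{line}, \ref{erg} and \ref{ex}, and of Corollary \ref{cor}}\label{main}

In this section the theorems are deduced from a few propositions. Those which are not proved on the spot are established in Section~\ref{inter}.

\subsection{Upper bound, and a criterion for equality}\label{upper}

The inequality $\dim_HE(\alpha)\le\tau^*(\alpha)$ holds for every compactly supported measure (see \cite{LN}, or the appendix of \cite{BJ}).

Since $\tau(q)/q$ is non-decreasing on $(0,\infty)$, the function $\tau^*$ is non-negative on $[\alpha_\infty,\tau'(1+)]$. Being concave and upper semi-continuous, it is continuous there.

\begin{proposition}\label{crit}
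Let $\alpha\in[\alpha_\infty,\tau'(1+)]$. Suppose that a probability measure $\nu$ on $K$ satisfies $\ld(\nu,x)\ge\tau^*(\alpha)$ and $\ud(\mu,x)\le\alpha$ for $\nu$-almost every $x$. Then $\nu(E(\alpha))=1$ and the formalism holds at $\alpha$.
\end{proposition}

\begin{proof}
By Proposition~\ref{comp}, for $\nu$-almost every $x$ and all $q>0$,
$$
\ld(\mu,x)\ge\big(\tau^*(\alpha)+\tau(q)\big)/q .
$$
If $\alpha>\alpha_\infty$, there is $q\ge1$ with $\tau'(q+)\le\alpha\le\tau'(q-)$, and for this $q$ the right-hand side equals $\alpha$. If $\alpha=\alpha_\infty$, it tends to $\alpha$ as $q\to\infty$. Thus $\nu(E(\alpha))=1$, and the mass distribution principle gives $\dim_HE(\alpha)\ge\tau^*(\alpha)$.
\end{proof}

\subsection{Lower bound for the singularity spectrum}\label{lower}

Let $\Q$ be the set of $q>1$ at which $\tau$ is differentiable. For $q\in\Q$ put
$$
z(q)=\big(\tau'(q),\,q\tau'(q)-\tau(q)\big),
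$$
a point of the graph of $\tau^*$. Both constructions below start from the following statement.

\begin{proposition}\label{fam}
Let $q\in\Q$.
\begin{enumerate}
\item There is a sequence of $n$-families with exponents $z(q)$.
\item If $d=1$ and $q>q_0$, this sequence can be chosen tight.
\end{enumerate}
\end{proposition}

\subsubsection{\bf The case of the line}\label{lowerline}

Let $d=1$. For a word $u$ and $\delta\ge0$ define
$$
P_\delta(u)=p\big(\{v:\ v\sim u,\ |x_v-x_u|\le\delta\}\big).
$$
If $v\sim u$, then $K_v$ is the translate of $K_u$ by $x_v-x_u$. If also $v'\sim u'$, then $|x_{vv'}-x_{uu'}|\le|x_v-x_u|+|x_{v'}-x_{u'}|$. Therefore
\begin{equation}\label{P}
\mu(B(x,\delta+r_u))\ge P_\delta(u)\quad(x\in K_u),\qquad P_{\delta+\delta'}(uu')\ge P_\delta(u)P_{\delta'}(u').
\end{equation}

A non-empty set $W$ of words of the same type, with common ratio $\rho$, is called {\it separated} if every ball of radius $\rho$ meets $K_u$ for at most one $u\in W$. Let $\mathcal R$ be the set of pairs $(\alpha,f)$ for which there are separated sets $W_n$ with ratios $2^{-n+o(n)}$, and numbers $\delta_n=2^{-nL_n}$ with $L_n\to\infty$, such that
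\begin{equation}\label{R}
\#W_n\ge2^{nf-o(n)}\quad\text{and}\quad\min_{u\in W_n}P_{\delta_n}(u)\ge2^{-n\alpha-o(n)}.
\end{equation}

\begin{proposition}\label{convex}
The set $\mathcal R$ is closed and convex, and it contains the exponents of every tight sequence of families.
\end{proposition}

\begin{proposition}\label{product}
If $(\alpha,f)\in\mathcal R$, there is a probability measure $\nu$ on $K$ such that $\ld(\nu,x)\ge f$ and $\ud(\mu,x)\le\alpha$ for $\nu$-almost every $x$.
\end{proposition}

\noindent{\it Proof of Theorem~\ref{line}.} At $\alpha=\dim_H\mu=\tau'(1+)$ we have $\tau^*(\alpha)=\alpha$, and Proposition~\ref{crit} applies with $\nu=\mu$. If $q_0>1$, this exponent is $1$, and if $q_0=\infty$ there is no other exponent to consider. So we may assume that $q_0<\infty$ and $\alpha\in[\alpha_\infty,\tau'(q_0+)]$.

By Propositions~\ref{fam} and~\ref{convex}, $z(q)\in\mathcal R$ for all $q\in\Q\cap(q_0,\infty)$. The numbers $\alpha_\infty$, $\tau'(q_0+)$ and $\tau'(q\pm)$, $q>q_0$, are limits of derivatives of $\tau$ at such points. As $\tau^*$ is continuous and $\mathcal R$ is closed, the corresponding points of the graph of $\tau^*$ lie in $\mathcal R$. Any other $\alpha$ lies in an interval $[\tau'(q+),\tau'(q-)]$ with $q>q_0$, on which $\tau^*$ is affine. By convexity, $(\alpha,\tau^*(\alpha))\in\mathcal R$ in all cases. We conclude by Propositions~\ref{product} and~\ref{crit}.\qed

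\subsubsection{\bf The case of extreme exponents}\label{lowererg}

Now $d$ is arbitrary. Write $\chi(\omega)=-\lim_kk^{-1}\log r_{\omega|_k}$ when this limit exists.

\begin{proposition}\label{limit}
If some sequence of $n$-families has exponents $(\alpha,f)$, there is an invariant probability measure $\xi$ such that
$$
c(\xi)\le\alpha-f\quad\text{and}\quad\int\ld(\mu,\pi\omega)\,\chi(\omega)\,{\rm d}\xi(\omega)\le\alpha\,\chi(\xi).
$$
\end{proposition}

\begin{proposition}\label{cost}
If $e$ is an ergodic measure, then $\ud(\mu,x)\le\dim_H\pi e+c(e)$ for $\pi e$-almost every $x$.
\end{proposition}

\noindent{\it Proof of Theorem~\ref{erg}.} For an ergodic measure $e$ put $f_e=\dim_H\pi e$ and $\alpha_e=f_e+c(e)$. Propositions~\ref{comp} and~\ref{cost} give
\begin{equation}\label{support}
\tau(q)\le q\int\ld(\mu,\pi\omega)\,{\rm d}e(\omega)-f_e\le q\alpha_e-f_e\qquad(q>0).
\end{equation}

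Let $\alpha$ be as in the statement and $f=\tau^*(\alpha)$. Then $(\alpha,f)=\lim_kz(q_k)$ for some $q_k\in\Q$. For each $n$, take the $n$-family that Proposition~\ref{fam}(1) associates with $q_{k(n)}$, where $k(n)\to\infty$ slowly enough. This sequence has exponents $(\alpha,f)$.

Let $\xi=\int e\,{\rm d}\Pi(e)$ be the ergodic decomposition of the measure given by Proposition~\ref{limit}. Denote by $\langle\cdot\rangle$ the mean with respect to the probability measure $\chi(e)\,{\rm d}\Pi(e)/\chi(\xi)$. Since $h(\xi)=\int h(e)\,{\rm d}\Pi(e)$, we have $\langle c(e)\rangle=c(\xi)$. Averaging the first inequality in \eqref{support} gives $\langle f_e\rangle\le q\alpha-\tau(q)$ for all $q\ge1$. Hence
\begin{equation}\label{means}
\langle f_e\rangle\le f\quad\text{and}\quad\langle c(e)\rangle\le\alpha-f.
\end{equation}

Suppose that $\alpha=\tau'(q\pm)$ with $q>1$. By \eqref{support} and \eqref{means},
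$$
\tau(q)\le\langle q\alpha_e-f_e\rangle=(q-1)\langle f_e\rangle+q\langle c(e)\rangle\le q\alpha-f=\tau(q).
$$
So both inequalities in \eqref{means} are equalities, and $\langle\alpha_e\rangle=\alpha$. Also $q\alpha_e-f_e=\tau(q)$ for almost every $e$, which together with \eqref{support} forces $\alpha_e\in[\tau'(q+),\tau'(q-)]$. The mean $\alpha$ is an endpoint of this interval. Therefore $\alpha_e=\alpha$ and $f_e=f$ almost surely.

Suppose that $\alpha=\alpha_\infty$. Letting $q\to\infty$ in \eqref{support} gives $\alpha_e\ge\alpha$, whereas $\langle\alpha_e\rangle\le\alpha$ by \eqref{means}. So $\alpha_e=\alpha$ almost surely and $\langle f_e\rangle=f$. Now \eqref{support} gives $f_e\le f$, and again $f_e=f$ almost surely.

In both cases, for almost every $e$, the measure $\pi e$ has dimension $f$ and satisfies the assumptions of Proposition~\ref{crit}. Finally, the expression in braces in \eqref{vp}, evaluated at $e$, is $q\alpha_e-f_e$. It is at least $\tau(q)$ by \eqref{support}, and the first case above provides a measure for which equality holds.\qed

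\subsection{Proof of Theorem \ref{ex}(1)}

The ratios add up to $11/13$, so $\dim_HK<1$ and $q_0=1$. Since $\min K=0$, our normalization only multiplies the points $x_u$ by a constant, and we keep the original coordinates.

For a map $g$ of the form $S_u$, the identity included, let $r_g$ be its ratio and $\widetilde p(g)=p(\{u:S_u=g\})$. Put
$$
\Sigma(q,t)=\sum_g\widetilde p(g)^qr_g^{-t}.
$$

\noindent{\it The exact overlaps.} Write a word as $u=v_03v_13\cdots3v_j$, where the $v_i$ are possibly empty words in the letters $1$ and $2$. As $S_1$ and $S_2$ commute, the map $S_u$ depends only on $j$ and on the types of $v_0,\dots,v_j$. Conversely, it determines them. Indeed, if $j=0$ then $x_u=0$, and the ratio gives the type of $v_0$. If $u=v_03u'$, then
$$
x_u=r_{v_0}\big(1+\tfrac6{13}x_{u'}\big),\qquad x_{u'}\in\Z[1/13].
$$
So $x_u\neq0$, and its $2$-adic and $3$-adic valuations give the type of $v_0$. This determines $S_{u'}$, and we continue by induction.

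\smallskip

\noindent{\it Relation between $\Sigma$ and $\tau$.} We claim that
\begin{equation}\label{Sigma}
\begin{aligned}
&\Sigma(q,t)<\infty&&\text{if }q>1\text{ and }t<\tau(q),\\
&\Sigma(q,t)=\infty&&\text{if }q\in\Q\text{ and }t>\tau(q).
\end{aligned}
\end{equation}
All the ratios are less than $1/2$, so the words with $2^{-n-1}<r_u\le2^{-n}$ belong to $\Lambda_n$. Two of them which define the same map lie in the same cell. Hence the sum of $\widetilde p(g)^q$ over the corresponding maps is at most the sum of $p(C)^q$ over the $n$-cells. The latter is $2^{-n\tau(q)+o(n)}$ by \eqref{cells} below, which proves the first assertion.

For the second one, take the tight sequence given by Proposition~\ref{fam}(2). If $u$ has length $k=O(n)$, then $x_u\in13^{-k}\Z$, so $\F_n$ has width $0$ for large $n$. Each $C\in\F_n$ then defines a single map $g$, with $\widetilde p(g)\ge p(C)$, and these maps are distinct. Thus $\Sigma(q,t)\ge2^{n(t-\tau(q))-o(n)}$, and we let $n\to\infty$.

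\smallskip

\noindent{\it The choice of the weights.} What follows is the classical renewal mechanism for first order transitions in pinning models (see \cite{G}). For $a>0$ put
$$
p_1=r_1^a/2,\qquad p_2=r_2^a/2,\qquad p_3=1-p_1-p_2,\qquad\beta=p_3r_3^{-a}.
$$
The description of the overlaps gives
$$
\Sigma(q,aq-s)=\sum_{j\ge0}(\beta^qr_3^s)^jF(q,s)^{j+1},
$$
where
$$
F(q,s)=\sum_{n\ge0}\sum_{i=0}^n\Big(2^{-n}\binom ni\Big)^q(r_1^ir_2^{n-i})^s.
$$
When $(q,s)=(6,0)$ the inner sum is $O(n^{-5/2})$. So $1<F(6,0)<\infty$, and $n$ has a finite mean under the probability obtained by normalizing the terms of $F(6,0)$. Jensen's inequality then yields $M\in(0,\infty)$ such that
$$
r_3^sF(6,s)\ge2^{-Ms}F(6,0)\qquad(s\ge0).
$$
The number $\beta$ depends continuously on $a$, and tends to $0$ as $a\to0$ and to $\infty$ as $a\to\infty$. Choose $a$ such that $\beta^6F(6,0)=1$. Then $\beta<1$.

Let $q\ge6$. If $s>0$, then $\beta^qr_3^sF(q,s)<1$, so $\Sigma(q,aq-s)<\infty$. If $s<0$, the inner sum in $F(q,s)$ is at least $(n+1)^{1-q}r_2^{ns}$, so $\Sigma(q,aq-s)=\infty$. By \eqref{Sigma}, $\tau(q)=aq$ on $\Q\cap[6,\infty)$, hence on $[6,\infty)$.

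Let $1<q<6$ and $s=(6-q)\log(1/\beta)/M$. Then $\beta^qr_3^sF(q,s)\ge\beta^{q-6}2^{-Ms}=1$, so $\Sigma(q,aq-s)=\infty$ and $\tau(q)\le aq-s$. It follows that
$$
\tau'(6-)\ge a+\log(1/\beta)/M>a.
$$
On $[a,\tau'(6-)]$ we have $\tau^*(\alpha)=6\alpha-6a$, and Theorem~\ref{line} applies.\qed

\subsection{Proof of Theorem \ref{ex}(2)}

We again keep the original coordinates, in which $K\subset[0,1]$. For $i\ge1$ let
$$
Q_i=2^{(3i)^2},\qquad N_i=2^{(3i+1)^2},\qquad M_i=2^{(3i+2)^2},\qquad\text{and let } t=\sum_{i\ge1}3^{-M_i}.
$$

The number $t$ is irrational, and the following standard argument gives exponential separation. For distinct words of length $n$ we have $3^n(x_u-x_v)=A+tB$, with $(A,B)\in\Z^2\setminus\{0\}$ and $|B|<3^n$. If $Q$ is the denominator of a convergent of $t$ and $3^n\le Q<3^{n+1}$, then $|A+tB|\ge1/(2Q)$.

So Theorem B(1) applies. Here $T$ is strictly concave, $T'(1)=\log_37-\frac47\log_34>1$ and $T(2)=\log_3(49/19)<1$. Hence $1<q_0<2$ and $\alpha_0:=\tau'(q_0+)=T'(q_0)<1$. Put $f_0=q_0\alpha_0-(q_0-1)$. An exponent of the saturation interval and its image under $\tau^*$ can be written
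$$
\alpha=\theta+(1-\theta)\alpha_0,\qquad f=q_0\alpha-(q_0-1)=\theta+(1-\theta)f_0,\qquad0<\theta<1.
$$

\noindent{\it The measure.} Let $H_i=\{j\in[N_i,N_{i+1}):\ (j\bmod Q_i)<\theta Q_i\}$. The set $H=\bigcup_iH_i$ has density $\theta$. Under a probability $\mathbb P$, let the letters $\omega_j$ be independent, with law $p$ if $j\in H$ and with the tilted law $p^*=(3^{q_0-1}p_i^{q_0})_i$ otherwise. By the law of large numbers, almost surely,
$$
-\frac1n\sum_{j\le n,\,j\notin H}\log_3p^*_{\omega_j}\to(1-\theta)f_0,\qquad
\frac1n\log_3\frac{\mathbb P([\omega|_n])}{p_{\omega|_n}}\to(1-\theta)(\alpha_0-f_0)=\alpha-f.
$$
Let $G$ be a set of positive probability on which both limits are uniform, and let $\nu$ be the law of $\pi\omega$ conditioned on $G$. The second limit gives
\begin{equation}\label{dom}
\nu(B(x,3^{-n}))\le3^{n(\alpha-f)+o(n)}\mu(B(x,2\cdot3^{-n})).
\end{equation}

\noindent{\it The upper box dimension of $\pi(G)$ is at most $f$.} By the first limit, the letters with indices in $[1,n]\setminus H$ take at most $3^{n(1-\theta)f_0+o(n)}$ joint values on $G$. The contribution to $\pi\omega$ of the indices in $H$ has the form
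$$
X=\sum_{k\in H+\mathcal M}c_k3^{-k},\qquad\mathcal M=\{0,M_1,M_2,\dots\},
$$
with integers $0\le c_k\le k$.

Let $H_i'=\{j:(j\bmod Q_i)<\theta Q_i+M_{i-1}\}$. Since $Q_i$ divides $M_k$ for $k\ge i$, we have $H_i+\mathcal M\subset H'_i$. If $N_i\le n<N_{i+1}$ and $i\geq 3$, the set $(H+\mathcal M)\cap[1,n]$ is therefore covered by
\begin{gather*}
H'_{i-1}\cap[1,N_i),\qquad H'_i\cap[N_i,n],\\
[1,N_{i-1})+\mathcal M,\qquad[N_i,N_i+M_{i-1}),\qquad[M_i,M_i+N_i).
\end{gather*}
The first two sets have $\theta n+o(n)$ elements together, and they form $O(n/Q_{i-1})$ intervals. The last three meet $[1,n]$ in $O(i)$ intervals of total length $o(n)$. In all there are $o(n/\log n)$ intervals, and we merge those which overlap.

The part of $X$ indexed by one such interval $I$ takes at most $n3^{\#I}$ values. The part indexed by $k>n$ is $O(n3^{-n})$. So the values of $X$ are covered by $3^{\theta n+o(n)}$ intervals of length $3^{-n}$, and the claim follows.

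\smallskip

\noindent{\it Conclusion.} The claim implies that $\ud(\nu,x)\le f$ for $\nu$-almost every $x$, and then $\ud(\mu,x)\le\alpha$ by \eqref{dom}. Also, \eqref{dom} gives $\ld(\mu,x)\le\ld(\nu,x)+\alpha-f$. With Proposition~\ref{comp} we get, almost everywhere,
$$
\ld(\nu,x)\le q_0\,\ld(\mu,x)-(q_0-1)\le q_0\,\ld(\nu,x)-(q_0-1)f.
$$
Thus $\ld(\nu,x)\ge f$, and Proposition~\ref{crit} applies.\qed

\subsection{Proof of Corollary \ref{cor}}

By Theorem B(2) and (3), the formalism holds over $[\tau'(1),\tau'(0+)]$, and $\tau'(1)=\dim_H\mu=T'(1)<1$. Theorem~\ref{line} covers $[\alpha_\infty,\tau'(1)]$. This is the only place where Theorem B(2) and (3) are used.\qed

\section{Proofs of the propositions of Section \ref{main}}\label{inter}

\subsection{Proof of Proposition \ref{fam}}

For an $n$-cell $C$ we have $p(C)\le\mu(K_C)$. For $I\in\D_n$, the mass $\mu(I)$ is at most the sum of $p(C)$ over the $O(n^\ell)$ cells such that $K_C$ meets $I$, and each cell occurs for $O(1)$ cubes. With \eqref{Z} and \eqref{cover}, this yields
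\begin{equation}\label{cells}
\sum_{n\text{-cells }C}p(C)^{s}=2^{-n\tau(s)+o(n)}\qquad(s>0).
\end{equation}

\begin{lemma}\label{extract}
Let $q\in\Q$, and let $\F_n$ be $n$-families with $\sum_{C\in\F_n}p(C)^q\ge2^{-n\tau(q)-o(n)}$. There are subfamilies $\F_n'\subset\F_n$ with exponents $z(q)$.
\end{lemma}

\begin{proof}
The numbers $p(C)$ lie between $2^{-O(n)}$ and $1$. Sort them into $O(n)$ dyadic ranges, and let $\F'_n$ correspond to the range $[2^{-n\alpha_n},2^{1-n\alpha_n})$ which contributes most to the sum. Write $\#\F'_n=2^{nf_n}$. The sequence $(\alpha_n,f_n)$ is bounded. Let $(\alpha,f)$ be a limit point.

The assumption gives $q\alpha-f\le\tau(q)$, and \eqref{cells} gives $s\alpha-f\ge\tau(s)$ for all $s>0$. So the line $s\mapsto s\alpha-f$ lies above $\tau$ and touches it at $q$. As $\tau$ is differentiable at $q$, we get $(\alpha,f)=z(q)$.
\end{proof}

\noindent(1) Apply the lemma to the cells of the type which contributes most to \eqref{cells} for $s=q$.

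\medskip

\noindent(2) Fix an integer $L\ge2$ and put $m=Ln$. The words of an $n$-cell $C$ have a common linear part $x\mapsto\lambda x$. Let $\theta_C$ be the law of $x_u/\lambda$ when $u\in C$ is chosen with probability $p_u/p(C)$. Its support has diameter less than $1$. We have $\mu=\sum_Cp(C)\mu_C$, where $\mu_C$ is the image of $\theta_C*\mu$ under $x\mapsto\lambda x$.

The measure $\mu_C$ is carried by $K_C$, so each interval of $\D_{n+m}$ is charged by $O(n^\ell)$ of these measures. Since $|\lambda|$ is comparable to $2^{-n}$, we deduce from \eqref{Z} and \eqref{cover} that
\begin{equation}\label{split}
2^{-(n+m)\tau(q)-o(n)}\le\sum_Cp(C)^qZ_m(\theta_C*\mu,q).
\end{equation}

Call $C$ {\it concentrated} if some interval of length $2^{-m}$ has $\theta_C$-mass greater than $2^{-n/L}$. As $\tau(q)<q-1$, Proposition~\ref{flat} applies to the other cells with $\sigma=L^{-2}$. By \eqref{cells}, their contribution to \eqref{split} is at most $2^{-(n+m)\tau(q)-\varepsilon m+o(n)}$. For large $n$ this is less than half of the left-hand side.

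For every cell, Jensen's inequality and \eqref{cover} give $Z_m(\theta_C*\mu,q)=O(Z_m(\mu,q))$. Consequently,
$$
\sum_{C\text{ concentrated}}p(C)^q\ge2^{-n\tau(q)-o(n)}.
$$
A concentrated cell $C$ contains a set $C'$ such that $p(C')\ge2^{-n/L}p(C)$ and $|x_u-x_v|\le2^{-Ln}$ for $u,v\in C'$. Keep the sets $C'$ of the type which contributes most. For $n$ larger than some $n(L)$, they form an $n$-family of width at most $2^{-Ln}$, and
$$
\sum_{C'}p(C')^q\ge2^{-n\tau(q)-(q+1)n/L}.
$$
Now let $L=L_n$ tend to infinity so slowly that $n\ge n(L_n)$, and apply Lemma~\ref{extract}.\qed

\subsection{Proofs of the results of Section \ref{lowerline}}$\ $

\medskip

\noindent{\it Proof of Proposition~\ref{convex}.} Let $(\F_n)$ be tight, and choose one word in each $C\in\F_n$. These words have a common ratio $\rho$. They lie in distinct cells of the same type, so each of their sets $K_u$ is within distance $2\rho$ of $O(1)$ others. Hence a fixed proportion of them form a separated set $W_n$. If $\delta_n$ is at least the width of $\F_n$, then $P_{\delta_n}(u)\ge p(C)$ for $u\in C$. This proves the last assertion.

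If points of $\mathcal R$ converge to $(\alpha,f)$, use at rank $n$ the data of the $k(n)$-th point, where $k(n)\to\infty$ slowly enough. This shows that $(\alpha,f)\in\mathcal R$.

Let $W,W'$ be separated sets with ratios $\rho,\rho'$. Then $WW'=\{uv:u\in W,\ v\in W'\}$ is separated. Indeed, if a ball $B$ of radius $\rho\rho'$ meets $K_{uv}$, then $B$ meets $K_u$, which determines $u$. Next, the ball $S_u^{-1}(B)$, of radius $\rho'$, meets $K_v$, which determines $v$.

Given two points of $\mathcal R$, with data $(W_n,\delta_n)$ and $(W'_n,\delta'_n)$, and given $\theta\in(0,1)$, put $k=\lfloor\theta n\rfloor$. By \eqref{P}, the sets $W_kW'_{n-k}$ and the numbers $\delta_k+\delta'_{n-k}$ satisfy \eqref{R} for the corresponding convex combination.\qed

\medskip

\noindent{\it Proof of Proposition~\ref{product}.} Take $W_n$ and $\delta_n=2^{-nL_n}$ as in \eqref{R}. Note that $\alpha\ge0$, because $P_\delta\le1$.

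\smallskip

\noindent$\bullet$ {\it The lengths of the factors.} We need integers $n_j$, with partial sums $N_j=n_1+\dots+n_j$, such that
\begin{equation}\label{speed}
n_j\to\infty,\qquad\frac{N_{j+1}}{N_j}\to1,\qquad\frac{n_jL_{n_j}}{N_j}\to\infty.
\end{equation}
Decreasing $L_n$ preserves \eqref{R}. So we may assume that, for $n$ at least some $n_0$, the sequence $L_n$ is non-decreasing and $1\le L_n\le n$. Put
$$
g(N)=\big(L_{\lceil\sqrt N\rceil}\big)^{1/2},\qquad n_1=n_0^2,\qquad n_{j+1}=\lceil N_j/g(N_j)\rceil .
$$
We have $g(N)\to\infty$ and $g(N)\le\sqrt N$. Hence $n_{j+1}=o(N_j)$ and $n_{j+1}\ge\lceil\sqrt{N_j}\rceil$. The last inequality gives $n_{j+1}L_{n_{j+1}}\ge N_jg(N_j)$, and \eqref{speed} follows.

\smallskip

\noindent$\bullet$ {\it The measure.} Let $\nu$ be the law of $\pi(u_1u_2\cdots)$, where the words $u_j$ are independent and $u_j$ is uniformly distributed on $W_{n_j}$. The set $W_{n_1}\cdots W_{n_k}$ is separated, and its ratio is $\rho_k=2^{-N_k+o(N_k)}$. Thus, for every $x$,
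$$
\nu(B(x,\rho_k))\le\prod_{j\le k}(\#W_{n_j})^{-1}\le2^{-N_kf+o(N_k)}.
$$
Since $\log\rho_{k+1}/\log\rho_k\to1$, we obtain $\ld(\nu,x)\ge f$.

\smallskip

\noindent$\bullet$ {\it The local dimension of $\mu$.} Let $x=\pi(u_1u_2\cdots)$ with $u_j\in W_{n_j}$, and fix $\varepsilon\in(0,1)$. For large $k$, let $i$ be the largest index such that $N_i\le\varepsilon N_k$. It tends to infinity with $k$.

If $i<j\le k$, then $N_j>\varepsilon N_k$, so the last condition in \eqref{speed} gives $\delta_{n_j}\le2^{-3N_k}$ once $k$ is large. Hence $\sum_{i<j\le k}\delta_{n_j}\le\rho_k$. For the first $i$ factors we only use the bound $P_0(u_1\cdots u_i)\ge p_{u_1\cdots u_i}\ge\rho_i^\gamma$. By \eqref{P} and \eqref{R},
$$
\mu(B(x,2\rho_k))\ge P_{\rho_k}(u_1\cdots u_k)\ge\rho_i^\gamma\prod_{i<j\le k}P_{\delta_{n_j}}(u_j)\ge2^{-(\gamma\varepsilon+\alpha)N_k-o(N_k)}.
$$
Therefore $\ud(\mu,x)\le\alpha+\gamma\varepsilon$, and $\varepsilon$ is arbitrary.\qed

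\subsection{Proofs of the results of Section \ref{lowererg}}$\ $

\medskip

\noindent{\it Proof of Proposition~\ref{limit}.} Choose $\mathbf C$ uniformly in $\F_n$, and then a word $U\in\mathbf C$ with probability proportional to its weight. Then
\begin{equation}\label{U}
\mathbb P(U=u)\le2^{n(\alpha-f)+o(n)}p_u .
\end{equation}
The length $k_n$ of $U$ is deterministic and comparable to $n$. Extend $U$ by the letters $111\cdots$, and let $\xi_n$ be the average of the laws of its shifts of order $0,\dots,k_n-1$. Along a subsequence, $\xi_n$ converges weakly to an invariant measure $\xi$. Since $\log r_U=-n+O(1)$, we have $n/k_n\to\chi(\xi)$.

Fix $D\ge1$. For $0\le j<D$, cut $U$ into a prefix of length $j$, consecutive words $V_1,V_2,\dots$ of length $D$, and a suffix of length less than $D$. As $j$ varies, every position of a subword of length $D$ is used exactly once.

\smallskip

\noindent$\bullet$ {\it The first inequality.} We use the argument of Misiurewicz (see \cite[Chapter 8]{W}). Denote Shannon entropy by $H$. We have $H(U)\le\sum_iH(V_i)+2D\log\ell$. Average over $j$, use the concavity of $H$, and let first $n$ and then $D$ tend to infinity. This gives $h(\xi)\ge\limsup H(U)/k_n$. By \eqref{U},
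$$
H(U)\ge-\E\log p_U-n(\alpha-f)-o(n).
$$
Dividing by $k_n$ and passing to the limit, we obtain $c(\xi)\le\alpha-f$.

\smallskip

\noindent$\bullet$ {\it The second inequality.} For a word $v$ put
$$
A(v)=\{v'\sim v:\ |x_{v'}-x_v|\le(\sqrt d+1)r_v\},\qquad\phi(v)=-\log p(A(v))\ge0 .
$$
Fix $j$. Let $\mathbf C'$ be the set of words of $\mathbf C$ whose pieces of length $D$ have the same types as $V_1,V_2,\dots$. Each $C\in\F_n$ is split in this way into at most $(D+1)^{\ell k_n/D}$ parts. The mean of $\log(p(\mathbf C)/p(\mathbf C'))$ is the conditional entropy of $\mathbf C'$ given $\mathbf C$, so
\begin{equation}\label{Cprime}
-\E\log p(\mathbf C')\le n\alpha+o(n)+\frac{k_n}D\,\ell\log(D+1).
\end{equation}

Given $\mathbf C'$, the word $U$ has law $p_u/p(\mathbf C')$, $u\in\mathbf C'$. The relative entropy of this law with respect to $p^{\otimes k_n}$ is $-\log p(\mathbf C')$. By the chain rule, it is at least the sum over $i$ of the mean relative entropies, with respect to $p^{\otimes D}$, of the law of $V_i$ given $\mathbf C'$ and the letters preceding $V_i$.

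Suppose that $yvw$ and $yv'w'$ lie in the same cell, with $v\sim v'$. Then
$$
|x_{yv}-x_{yv'}|\le|x_{yvw}-x_{yv'w'}|+r_{yv}\le(\sqrt d+1)r_{yv},
$$
that is, $v'\in A(v)$. So the conditional law of $V_i$ is carried by $A(v)$, for every $v$ in its support. Its relative entropy is therefore at least $\phi(v)$ for every such $v$. We conclude that $\sum_i\E\,\phi(V_i)$ is bounded by the right-hand side of \eqref{Cprime}.

Sum over $j$, divide by $Dk_n$ and let $n\to\infty$. This yields
$$
\frac1D\int\phi(\omega|_D)\,{\rm d}\xi(\omega)\le\alpha\,\chi(\xi)+\frac{\ell\log(D+1)}D .
$$
Finally, $p(A(\omega|_D))\le\mu\big(B(\pi\omega,(\sqrt d+2)r_{\omega|_D})\big)$. Hence $\liminf_D\phi(\omega|_D)/D\ge\ld(\mu,\pi\omega)\chi(\omega)$ for $\xi$-almost every $\omega$, and Fatou's lemma completes the proof.\qed

\medskip

\noindent{\it Proof of Proposition~\ref{cost}.} By the theorems of Birkhoff, Shannon--McMillan--Breiman and Egorov, there are sets $G$, with $e(G)$ arbitrarily close to $1$, on which
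$$
-\tfrac1k\log e([\omega|_k])\to h(e),\qquad\tfrac1k\log p_{\omega|_k}\to\int\log p_{\omega_1}\,{\rm d}e,\qquad-\tfrac1k\log r_{\omega|_k}\to\chi(e)
$$
uniformly. If $u\in\Lambda_n$ and $[u]$ meets $G$, then $e([u])\le2^{nc(e)+o(n)}p_u$. So the image $\nu$ of $e|_G$ under $\pi$ satisfies
$$
\nu(B(x,2^{-n}))\le2^{nc(e)+o(n)}\mu(B(x,2^{1-n})).
$$
Since $\nu\le\pi e$, the differentiation theorem for measures shows that the local dimension of $\nu$ equals $\dim_H\pi e$ at $\nu$-almost every point. The desired inequality thus holds on a set of $\pi e$-measure at least $e(G)$.\qed

\appendix
\section{Two auxiliary estimates}

The first estimate is a standard pointwise form of the upper bound.

\begin{proposition}\label{comp}
Let $\nu$ be a probability measure on $K$. For $\nu$-almost every $x$ and all $q>0$, we have $\ld(\nu,x)\le q\,\ld(\mu,x)-\tau(q)$.
\end{proposition}

\begin{proof}
Fix $q,\varepsilon>0$, and let $\widehat I$ be the closed $2^{-n}$-neighborhood of $I\in\D_n$. By \eqref{Z} and \eqref{cover}, the cubes such that $\nu(I)\le2^{n(\tau(q)-\varepsilon)}\mu(\widehat I)^q$ have total $\nu$-mass at most $2^{-n\varepsilon+o(n)}$. By the Borel--Cantelli lemma, for almost every $x$ and all large $n$,
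$$
\nu(B(x,\sqrt d\,2^{-n}))\ge2^{n(\tau(q)-\varepsilon)}\mu(B(x,2^{-n}))^q.
$$
Take $q$ and $\varepsilon$ rational, and use the continuity of $\tau$.
\end{proof}

From now on $d=1$. A {\it $2^{-m}$-measure} is a probability measure on $2^{-m}\Z\cap[0,1)$, and $\|\cdot\|_q$ is the $\ell^q$ norm of the sequence of its atoms. We need the following part of Shmerkin's inverse theorem \cite{Sh}, as formulated in \cite[Section 2]{Sh2}.

\medskip

\noindent{\bf Theorem C.} {\it For $q>1$, $\delta>0$ and $D_0\ge1$, there are an integer $D\ge D_0$ and $\varepsilon>0$ such that the following holds for $m=kD$ and $k$ large enough. Let $\eta,\theta$ be $2^{-m}$-measures with $\|\eta*\theta\|_q\ge2^{-\varepsilon m}\|\eta\|_q$. There are $A\subset{\rm supp}\,\eta$, $y\in2^{-m}\Z$, integers $R_0,\dots,R_{k-1}$ and $\mathcal S\subset\{0,\dots,k-1\}$ such that:
\begin{enumerate}
\item $\|\eta|_A\|_q\ge2^{-\delta m}\|\eta\|_q$, and $\eta(x)\le2\eta(x')$ for all $x,x'\in A$;
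\item $A+y\subset[0,1)$, and each interval of $\D_{sD}$ meeting $A+y$ contains exactly $R_s$ intervals of $\D_{(s+1)D}$ meeting $A+y$;
\item $R_s\ge2^{(1-\delta)D}$ for $s\in\mathcal S$, and $D\,\#\mathcal S\ge-\frac q{q-1}\log\|\theta\|_q-\delta m$.
\end{enumerate}}

\begin{proposition}\label{flat}
Let $q>1$ satisfy $\tau(q)<q-1$, and let $\sigma>0$. There is $\varepsilon>0$ such that, for all large $m$,
$$
Z_m(\theta*\mu,q)\le2^{-(\tau(q)+\varepsilon)m}
$$
for every probability measure $\theta$ whose support has diameter less than $1$ and which gives mass at most $2^{-\sigma m}$ to each interval of length $2^{-m}$.
\end{proposition}

\begin{proof}
{\it A local estimate.} Write $aI$ for the half-open interval with the same center as $I$ and $a$ times its length. Let $I$ be any half-open interval of length $2^{-j}$, $j\ge0$, divided into $2^D$ equal intervals $J$, with $D\ge1$. Then
\begin{equation}\label{local}
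\sum_J\mu(3J)\le3\mu(3I),\qquad\sum_J\mu(3J)^q\le C_0Z_D(\mu,q)\,\mu(3I)^q,
\end{equation}
where $C_0$ does not depend on $I$ or $D$.

The first inequality is clear. For the second one, note that $3J\subset2I$, and let $\Gamma$ be the set of $u\in\Lambda_{j+1}$ such that $K_u$ meets $2I$. These sets $K_u$ lie in $3I$, so $p(\Gamma)\le\mu(3I)$. By Jensen's inequality,
$$
\mu(3J)^q\le p(\Gamma)^{q-1}\sum_{u\in\Gamma}p_u\,\mu\big(S_u^{-1}(3J)\big)^q .
$$
For fixed $u$, the intervals $S_u^{-1}(3J)$ have length comparable to $2^{-D}$ and overlap at most three times. Summing over $J$ and using \eqref{cover} proves \eqref{local}.

\smallskip

{\it Reduction to Theorem C.} Put $g=q-1-\tau(q)>0$. Choose $\delta>0$ such that $g(\sigma/2-\delta)>3q\delta$. Then choose $D_0$ such that, for all $D\ge D_0$,
$$
\log3\le\delta D\quad\text{and}\quad\log\big(C_0Z_D(\mu,q)\big)\le(-\tau(q)+\delta)D.
$$
Let $D$ and $\varepsilon$ be given by Theorem C.

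Translations change $Z_m$ by a bounded factor, so we may assume that $\theta$ is carried by $[0,1)$. Also, $Z_m$ is non-increasing in $m$. We may therefore replace $m$ by $kD$, with $k=\lfloor m/D\rfloor$, at the price of replacing $\sigma$ by $\sigma/2$.

Let $\eta$ and $\theta'$ be obtained from $\mu$ and $\theta$ by moving the mass of each interval of $\D_m$ to its left endpoint. Then
$$
\|\eta\|_q^q=Z_m(\mu,q),\qquad Z_m(\theta*\mu,q)\le2^q\|\eta*\theta'\|_q^q,\qquad\|\theta'\|_q^q\le2^{-(q-1)\sigma m/2}.
$$
In view of \eqref{Z}, it suffices to show that $\|\eta*\theta'\|_q<2^{-\varepsilon m}\|\eta\|_q$ when $m$ is large. Suppose not, and take $A$, $y$, $(R_s)$ and $\mathcal S$ from Theorem C. Then $D\,\#\mathcal S\ge(\sigma/2-\delta)m$.

\smallskip

{\it Counting along $A$.} Choose $x$ uniformly in $A$, and let $I_s$ be the interval of the translated grid $\D_{sD}-y$ which contains $x$. Given $I_s$, the interval $I_{s+1}$ is uniformly distributed among $R_s$ subintervals. Moreover $\mu(I_k)=\eta(x)>0$. Put
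$$
Y_s=\E\log\frac{\mu(3I_{s+1})}{\mu(3I_s)} .
$$
By \eqref{local} and Jensen's inequality, for every $s$,
$$
\log R_s+Y_s\le\delta D,\qquad\log R_s+qY_s\le(-\tau(q)+\delta)D .
$$
When $s\in\mathcal S$, the first inequality gives
$$
\log R_s+qY_s\le q\delta D-(q-1)(1-\delta)D\le(-\tau(q)-g+2q\delta)D .
$$
Hence
$$
\sum_{s<k}(\log R_s+qY_s)\le\big(-\tau(q)+2q\delta-g(\sigma/2-\delta)\big)m .
$$
On the other hand, $\prod_sR_s=\#A$ and $\sum_sY_s\ge\log\min_A\eta$. By Theorem C(1) and \eqref{Z}, the same sum is at least
$$
\log\|\eta|_A\|_q^q-q\ge-(\tau(q)+q\delta)m-o(m).
$$
For large $m$, these two bounds contradict the choice of $\delta$.
\end{proof}

\end{document}
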